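\documentclass[a4paper]{article}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\nz}{\mathsf{nz}}
\DeclareMathOperator{\states}{\mathsf{states}}
\DeclareMathOperator{\size}{\mathsf{size}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\gc}{\mathit{gc}}
\newcommand{\Match}{\textnormal{\textsc{Match}}}
\newcommand{\OV}{\textnormal{\textsf{OV}}}
\newcommand{\OVH}{\textnormal{\textsf{OVH}}}
\newcommand{\s}[1]{\mathtt{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Subsequences With Gap Constraints: A Short Proof of the Tight Bounds for Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Day, Kosche, Manea and Schmid showed that subsequence matching with gap
constraints takes rectangular time, and that no polynomial speed-up is possible
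unless the orthogonal vectors hypothesis fails. Their lower bound holds for four
letters and gaps of length at most $6$. We prove it by a much shorter reduction,
which needs only two letters and gaps of length at most $1$. The reduction rests
on the fact that $\s{101}$ occurs twice in $\s{10101}$. We also prove their upper
bound for combined regular and length constraints using only arrays.
\end{abstract}

\section{Introduction}

An embedding of a string $p$ as a subsequence of a string $w$ skips a factor of
$w$, called a \emph{gap}, between any two consecutive letters of $p$. For example,
$\s{abc}$ has one embedding in $\s{acbaac}$, and its gaps are $\s{c}$ and $\s{aa}$.
The \emph{matching problem} $\Match$ asks for an embedding whose gaps satisfy a
given tuple $\gc$ of constraints, such as bounds on their lengths. Without
constraints, a greedy scan solves it in linear time.

Day, Kosche, Manea and Schmid~\cite{DKMS} determined the complexity of $\Match$.
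Their main result on it is the following lower bound
\cite[Theorem~3.3]{DKMS}, in which $\nz(\gc)$ counts the gaps that are not
required to be empty.
\begin{quote}
\emph{Under the orthogonal vectors hypothesis, no algorithm solves $\Match$ with
length constraints in time $O(|w|^h\nz(\gc)^g)$ with $h+g<2$, even over four
letters and with all constraints of the form $(0,\ell)$, $\ell\le 6$.}
\end{quote}
They complement it with an algorithm for conjunctions of regular and length
constraints \cite[Theorem~3.1]{DKMS}. This note simplifies the proofs of both
results. It does not treat the analysis problems of~\cite{DKMS}.

\textbf{Related Work.}
Matching with length constraints is also known as matching with variable length
gaps, see~\cite{BGVW}. Backurs and Indyk~\cite{BI} proved quadratic lower bounds
for several types of regular expressions, and Wang~\cite{Wang} recently adapted
their approach to concatenations of required and optional letter classes. Those
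patterns can restrict the letters of a part of variable length, which a length
constraint cannot do. Constraints between non-adjacent positions of $p$ are
studied in~\cite{MRS,AMRS}.

The only proof of the quoted theorem that we know is the original one
\cite[Appendix~D.1]{DKMS}. It encodes a vector in three interleaved tracks and
follows an arbitrary embedding through all the gadgets. It shows that each gadget
of the pattern stays on one track, and that from one gadget to the next the track
cannot decrease, skip the middle track, or wrap around. A binary version, with
gap bounds up to $84$, is sketched in \cite[Appendix~D.3]{DKMS}. Such binary
instances are used in~\cite{Gorbachev} to prove hardness of approximating
weighted edit distance.

\textbf{Our Contribution.}
Our reduction (Theorem~\ref{thm:lower}) needs no analysis of tracks. The gadgets
of the text are separated by $\s{10101}$ and those of the pattern by $\s{101}$, so
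each separator of the pattern lands on the left or on the right end of a separator
of the text. The first must land on the left and the last on the right. Hence some
gadget starts at a left end and finishes at a right end. It can cover that
distance only if all its gaps have maximal length, and then it simply compares two
vectors position by position. Nothing has to be proved about where the other
gadgets are embedded. The instances are binary, and all their constraints are
$(0,0)$ or $(0,1)$.

The outline of the reduction is inherited. Listing the text vectors twice, and
letting each gadget choose between two harmless alignments and one that tests
orthogonality, follows~\cite{DKMS}. Encoding a vector by zeros and wildcards, and
letting an orthogonal pair pay for one unavoidable larger step, are ideas found
in~\cite{BI}. What we add is the pair of separators and the gadgets that fit them,
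which reduce soundness to a comparison of two lengths.

For the upper bound (Theorem~\ref{thm:upper}), we keep the dynamic programme
of~\cite{DKMS} but replace its forests of automaton runs, level ancestor queries
and marking procedure by one number per state. This uses the standard splitting of
a sliding window into a block suffix and a block prefix~\cite{vanHerk,GW}, which
is also used for regular languages in~\cite{GJLS}.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. For a word $w$, we write $w[i..j]$ for the factor from
position $i$ to position $j$; it is the empty word $\varepsilon$ if $j=i-1$. We
work on the unit-cost RAM with logarithmic word size.

\textbf{Hypothesis.}
An instance of $\OV$ consists of vectors
$a_1,\dots,a_n,b_1,\dots,b_n\in\{0,1\}^d$. It is positive if some $a_k$ and $b_i$
are \emph{orthogonal}, i.\,e., there is no $j\in[d]$ with $a_k[j]=b_i[j]=1$. The
\emph{orthogonal vectors hypothesis} ($\OVH$, see~\cite{Williams}) says that there
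is no $\epsilon>0$ for which $\OV$ is solvable in time
$O(n^{2-\epsilon}\poly(d))$.

\textbf{Gap Constraints.}
An instance of $\Match$ consists of words $p,w\in\Sigma^+$ with $m=|p|\le|w|$ and
a tuple $\gc=(C_1,\dots,C_{m-1})$ of languages. It is positive, written
$p\preceq_{\gc}w$, if
\[
  p[1]\,v_1\,p[2]\,v_2\cdots v_{m-1}\,p[m]
  \quad\text{is a factor of $w$ for some } v_1\in C_1,\dots,v_{m-1}\in C_{m-1}.
\]
A \emph{length constraint} $(L,U)$, with $0\le L\le U\le\infty$, is the set of
words whose length is between $L$ and $U$. A \emph{regular constraint} is given by
a deterministic finite automaton (DFA). A \emph{reg-len constraint} is the
intersection of one constraint of each kind. We call $C_i$ a \emph{zero-gap} if
$C_i=\{\varepsilon\}$. The number of the other constraints is $\nz(\gc)$, the
total number of states of their DFAs is $\states(\gc)$, and $\size(\gc)$ is the
size of the representation of $\gc$.

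\textbf{Templates.}
A \emph{template} is a word over $\{\s0,\s1,\s?\}$. It \emph{matches} every word
obtained by replacing each $\s?$ independently with $\s0$, $\s1$ or $\varepsilon$.
In particular, it matches no word longer than itself. Suppose that a template $t$
neither starts nor ends with $\s?$ and has no factor $\s{??}$. Let $p$ be $t$
without its symbols $\s?$, and let $\gc$ have the constraint $(0,1)$ wherever a
$\s?$ was removed and $(0,0)$ elsewhere. Then, for binary $w$, we have
$p\preceq_{\gc}w$ if and only if $t$ matches a factor of $w$.

\section{The Complexity of Matching}

We treat the upper bound first and the lower bound second. The two proofs are
independent.

\begin{theorem}\label{thm:upper}
There is an algorithm for $\Match$ with reg-len constraints that runs in time
$O(|w|(\states(\gc)+1)+\size(\gc))$.
\end{theorem}

The summand $1$ matters only when all constraints are zero-gaps.

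\begin{proof}
Let $N=|w|$. First consider one constraint $C$, given by $(L,U)$ and a DFA
$(Q,q_0,F,\delta)$. For any $S\subseteq[N]$, we show how to compute
\[
  C(S)=\{\,i\in[N] : w[j+1..i]\in C \text{ for some } j\in S \text{ with } j\le i\,\}
\]
in time $O(N|Q|)$. We may assume $L\le U\le N$, as $C(S)$ is empty if $L>N$.

We begin with the states $r_j=\delta(q_0,w[j+1..j+L])$ for $j\in[N-L]$. If $L=0$,
they all equal $q_0$. Otherwise, cut $w$ into blocks of length $L$, the last one
possibly shorter, and tabulate the map $q\mapsto\delta(q,x)$ for each prefix and
each suffix $x$ of each block. Each table follows in time $O(|Q|)$ from the table
for the next shorter prefix or suffix. A factor of length $L$ is a suffix of one
block followed by a possibly empty prefix of the next, so two look-ups give $r_j$.

Now, for $i=L,\dots,N$ and $q\in Q$, let
\[
  \lambda_i(q)=\max\{\,j\in S : j\le i-L \text{ and } \delta(q_0,w[j+1..i])=q\,\},
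  \qquad \max\emptyset=-\infty .
\]
All values of $\lambda_L$ are $-\infty$. For $i>L$, the value $\lambda_i(q)$ is the
maximum of $\lambda_{i-1}(q')$ over all $q'$ with $\delta(q',w[i])=q$, except that
$\lambda_i(r_{i-L})=i-L$ if $i-L\in S$. So one pass over $Q$ yields $\lambda_i$.
Finally, $i\in C(S)$ if and only if $i\ge L$ and $\lambda_i(q)\ge i-U$ for some
$q\in F$.

To solve $\Match$, we find the zero-gaps in time $O(\size(\gc))$: a constraint is
one if and only if $L=0$, $q_0\in F$, and no non-empty word of length at most $U$
is accepted, which breadth-first search decides. Cut $p$ at the other constraints
$D_1,\dots,D_{k-1}$ into factors $p_1,\dots,p_k$. Let $E_s$ be the set of positions
of $w$ at which some valid embedding of $p_1\cdots p_s$ ends. Then $E_1$ is the set
of ends of occurrences of $p_1$, and $E_{s+1}$ is the set of ends $i$ of
occurrences of $p_{s+1}$ with $i-|p_{s+1}|\in D_s(E_s)$. The Knuth--Morris--Pratt
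algorithm~\cite{KMP} lists the occurrences of each $p_s$ in time $O(N)$. As
$k\le\states(\gc)+1$, all the sets are computed within the stated time. We accept
if $E_k\neq\emptyset$.
\end{proof}

A length constraint is a reg-len constraint with a one-state DFA, so length
constraints alone take time $O(|w|(\nz(\gc)+1))$. The main theorem says that this
is essentially optimal.

\begin{theorem}\label{thm:lower}
Assume $\OVH$, and let $h+g=2-\epsilon$ with $\epsilon>0$. Then no algorithm
solves $\Match$ with length constraints in time $O(|w|^h\nz(\gc)^g)$, even if
$\Sigma=\{\s0,\s1\}$ and every constraint is $(0,0)$ or $(0,1)$.
\end{theorem}

A binary instance is also an instance over four letters, so this contains the
theorem quoted in the introduction.

For $a,b\in\{0,1\}^d$, put $\beta_j=\s0$ if $b[j]=1$ and $\beta_j=\s?$ if
$b[j]=0$. Our gadgets are the word $X(a)$ and the template $Y(b)$ given by
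\[
\setlength{\arraycolsep}{3pt}
\begin{array}{rcrcccccccl}
X(a)&=&\s{00000}  &a[1]   &\s{000}&a[2]   &\s{000}&\cdots&\s{000}&a[d]   &\s{00000},\\[2pt]
Y(b)&=&\s{0?0?0?0}&\beta_1&\s{0?0}&\beta_2&\s{0?0}&\cdots&\s{0?0}&\beta_d&\s{0?0?0?0}.
\end{array}
\]
Note that $|Y(b)|=|X(a)|+4$. Figure~\ref{fig:align} illustrates the next lemma.

\begin{lemma}\label{lem:gadget}
The template $Y(b)$ matches $\s{01}X(a)\s{10}$ if and only if $a$ and $b$ are
orthogonal. It matches $\s{01}X(a)$ and $X(a)\s{10}$ in any case.
\end{lemma}

\begin{proof}
Since $Y(b)$ and $\s{01}X(a)\s{10}$ have equal length, no $\s?$ can be erased, and
we compare them position by position. All symbols of $Y(b)$ are $\s0$ or $\s?$, so
there is a match exactly if every $\s1$ faces a $\s?$. The two outer $\s1$s do, and
$a[j]$ faces $\beta_j$. This proves the first claim.

For the second, erase the second and third $\s?$ of $Y(b)$ and write the result
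below $\s{01}X(a)$:
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{cccccccl}
\s{0100}&\prod_{j=1}^d\bigl(&\s0&\s0    &\s0&a[j]&\bigr)&\s{00000}\\[3pt]
\s{0?00}&\prod_{j=1}^d\bigl(&\s0&\beta_j&\s0&\s? &\bigr)&\s{0?0?0}.
\end{array}
\]
Every $\s1$ faces a $\s?$, whatever $a$ and $b$ are. The case of $X(a)\s{10}$ is
the mirror image.
\end{proof}

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.4pt}
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\quad}*{5}{c}|*{15}{c}|*{5}{c}}
\text{text}
&1&0&1&0&1&0&0&0&0&0&a[1]&0&0&0&a[2]&0&0&0&0&0&1&0&1&0&1\\ \hline
\text{left to left}
&\mathbf1&\mathbf0&\mathbf1&0&?&0&0&0&\beta_1&0&?&0&\beta_2&0&?&0&?&0&?&0
&\mathbf1&\mathbf0&\mathbf1&&\\
\text{left to right}
&\mathbf1&\mathbf0&\mathbf1&0&?&0&?&0&?&0&\beta_1&0&?&0&\beta_2&0&?&0&?&0&?&0
&\mathbf1&\mathbf0&\mathbf1\\
\text{right to right}
&&&\mathbf1&\mathbf0&\mathbf1&0&?&0&?&0&?&0&\beta_1&0&?&0&\beta_2&0&0&0&?&0
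&\mathbf1&\mathbf0&\mathbf1
\end{array}
\]
\caption{Three ways to place $\s{101}\,Y(b)\,\s{101}$ on
$\s{10101}\,X(a)\,\s{10101}$, for $d=2$. Only the middle one compares $a$
with $b$.}
\label{fig:align}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given an $\OV$ instance, set $a_{n+k}=a_k$ for $k\in[n]$, and define the word $w$
and the template $t$ by
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{rcccccccccc}
w&=&\s{00}&\s{10101}&X(a_1)&\s{10101}&\cdots&\s{10101}&X(a_{2n})&\s{10101}&\s{00},\\[2pt]
t&=&\s{00}&\s{101}  &Y(b_1)&\s{101}  &\cdots&\s{101}  &Y(b_n)   &\s{101}  &\s{00}.
\end{array}
\]
We call the displayed factors $\s{10101}$ of $w$ \emph{separators}, and the
displayed factors $\s{101}$ of $t$ \emph{markers}. We claim that $t$ matches a
factor of $w$ if and only if there is an orthogonal pair.

\textbf{From a match to an orthogonal pair.}
Every $\s1$ of $w$ outside the separators has $\s{000}$ on both sides. So $\s{101}$
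occurs in $w$ only as the prefix of a separator (a \emph{left} occurrence) or as
its suffix (a \emph{right} occurrence). In a match, the first marker is preceded
by $\s{00}$, so it lies on a left occurrence. The last marker is followed by
$\s{00}$, so it lies on a right occurrence. Hence, for some $i$, the marker before
$Y(b_i)$ lies on a left occurrence and the marker after it on a right one.

These two occurrences do not overlap, so they belong to different separators. The
word $u$ between them therefore begins with $\s{01}X(a_k)\s{10}$ for some $k$. But
$Y(b_i)$ matches $u$, so $|u|\le|Y(b_i)|=|\s{01}X(a_k)\s{10}|$. Thus
$u=\s{01}X(a_k)\s{10}$, and $a_k$ and $b_i$ are orthogonal by
Lemma~\ref{lem:gadget}.

\textbf{From an orthogonal pair to a match.}
Let $a_k$ and $b_i$ be orthogonal. Choose $s\in\{0,\dots,n-1\}$ with
$s+i\equiv k\pmod n$, and put $X_j=X(a_{s+j})$ for $j\in[n]$, so that
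$X_i=X(a_k)$. Since all gadgets begin and end with $\s{00}$, the word $w$ has the
factor
\[
  \s{00}\ \s{10101}\ X_1\ \s{10101}\ \cdots\ \s{10101}\ X_n\ \s{10101}\ \s{00}.
\]
Split every separator to the left of $X_i$ as $\s{101}\cdot\s{01}$, and every
separator to its right as $\s{10}\cdot\s{101}$. The factor then reads
\[
  \s{00}\ \s{101}\ u_1\ \s{101}\ \cdots\ \s{101}\ u_n\ \s{101}\ \s{00},
  \qquad\text{where}\quad
  u_j=\begin{cases}
        \s{01}X_j       & \text{if } j<i,\\
        \s{01}X_i\s{10} & \text{if } j=i,\\
        X_j\s{10}       & \text{if } j>i.
      \end{cases}
\]
By Lemma~\ref{lem:gadget}, $Y(b_j)$ matches $u_j$ for every $j$, so $t$ matches
this factor.

\textbf{Running time.}
The template $t$ starts and ends with $\s0$ and has no factor $\s{??}$, so it
describes a pair $(p,\gc)$ with constraints $(0,0)$ and $(0,1)$ only. Each $Y(b_i)$
has length $4d+11$ and contains between $d+5$ and $2d+5$ symbols $\s?$. Hence $|w|$,
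$|p|$ and $\nz(\gc)$ are all $\Theta(nd)$, and the instance is built in time
$O(nd)$. An algorithm as in the theorem would thus solve $\OV$ in time
$O(nd+(nd)^{2-\epsilon})$, contrary to $\OVH$.
\end{proof}

The constraints $(0,0)$ and $(0,1)$ have DFAs with at most three states. With this
representation, our instances also satisfy $\states(\gc)=\Theta(nd)$, and we
recover \cite[Corollary~3.4]{DKMS} for two letters.

\begin{corollary}
Assume $\OVH$, and let $h+g<2$. Then no algorithm solves $\Match$ with regular
constraints in time $O(|w|^h\states(\gc)^g)$, even for a binary alphabet and DFAs
with at most three states. For both length and regular constraints, time
$O(|w|^h|p|^g)$ is impossible as well.
\end{corollary}

Neither the alphabet size nor the gap bound in Theorem~\ref{thm:lower} can be
lowered. Over one letter, it suffices to compare $|w|$ with the sum of $|p|$ and
all lower bounds on the gaps. If all constraints are $(0,0)$, then $\Match$ is
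ordinary string matching. Both cases take linear time.

\end{document}
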